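\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quotients of the cylinder and solvable groups]{COMPACTIFIED QUOTIENTS OF THE CYLINDER AND SOLVABLE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, without foliations or currents, of Brunella's classification of the class ${\rm VII}^+$ surfaces in which the complement of a curve is covered by $\D\times\C$.
\end{abstract}

\maketitle

\section{Introduction}

A compact connected complex surface $S$ is of class ${\rm VII}_\circ^+$ if it is minimal and
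$$b_1(S)=1, \qquad b_2(S)>0 .$$
It is of class ${\rm VII}^+$ if its minimal model is of class ${\rm VII}_\circ^+$. By Kodaira's work, such a surface has $\chi(\OO_S)=0$ and all its meromorphic functions are constant \cite{BHPV}.

The class ${\rm VII}_\circ^+$ surfaces with a global spherical shell are the {\bf Kato surfaces} \cite{Kato}. They include the {\bf Enoki surfaces} \cite{Enok}, among which we count the parabolic Inoue surfaces, and the {\bf Inoue-Hirzebruch surfaces} \cite{Inou}. The remaining ones are said to be of {\bf intermediate type}. In an Enoki surface the complement of all the compact curves is covered by $\C^2$. In the other two families all the compact curves are rational, and their complement is covered by the cylinder $\D\times\C$. See \cite{Nak1}, \cite{Nak2} and \cite{DOT2} for these descriptions.

Kato surfaces are recognised by the criterion of Dloussky, Oeljeklaus and Toma \cite{DOT2}: {\it a class ${\rm VII}_\circ^+$ surface has at most $b_2$ rational curves, and if it has exactly $b_2$ then it is a Kato surface}. (The upper bound is older \cite{Nak1}; rational curves are allowed to be singular.) Using this criterion, Brunella proved the following.

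\begin{theorem}[\cite{Bru1}] \label{main}
Let $C$ be a compact curve in a surface $S$ of class ${\rm VII}^+$. If the universal covering of $S\setminus C$ is biholomorphic to $\D\times\C$, then the minimal model $S_0$ of $S$ is an Inoue-Hirzebruch surface or a Kato surface of intermediate type, and all the blow-ups leading from $S_0$ to $S$ take place over its rational curves.
\end{theorem}

The problem is to find $b_2(S)$ rational curves in $C$. Brunella extends the vertical foliation of the cylinder to $S$, builds a real foliation from the potential of an invariant positive current, and analyses it near $C$. His argument relies on the theorems of Enoki and Nakamura on configurations of curves, on results about $\C^*$-actions and vector fields on class VII surfaces \cite{Haus} \cite{DOT1}, on extension and exactness theorems for currents, on Camacho's separatrix theorem, and on reduction and linearisation of singularities. Later criteria for Kato surfaces \cite{Bru2} \cite{Dlou} start from a Green function or a twisted logarithmic form, which would still have to be constructed here. The theorem also follows from the global spherical shell conjecture, of which a long proof by weighted index theory has recently been proposed \cite{Open} \cite{Li}.

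We use none of these tools. Our proof has two steps. First, $\pi_1(S\setminus C)$ is {\it solvable}. Indeed, its image in $\Aut(\D)$ is not dense, because iterated commutators would accumulate at the identity, and it is not discrete, because Poincar\'e series would give a meromorphic function on $S$. Second, solvability bounds the Betti numbers of all coverings of $S\setminus C$, whereas the cyclic covering of $S$ of degree $n$ has second Betti number at least $n\,b_2(S)$. The difference must be supplied by the curves lying over $C$, and this gives the required count. Nothing about the singularities, the dual graph or the intersection form of $C$ is needed. Apart from textbook material, the count uses only Stammbach's theorem on the homological dimension of solvable groups \cite{Stam}.

We keep from \cite{Bru1} the projection to $\Aut(\D)$, the final appeal to \cite{DOT2}, and the way of excluding Enoki surfaces. The commutator method is due to Zassenhaus \cite{Zass}, and its holomorphic version, Lemma \ref{contraction}, to Ghys \cite{Ghys}. Lemma \ref{notdense} is an analogue for $\Aut(\D\times\C)$ of a theorem of Auslander on discrete subgroups of Lie groups \cite{Ausl}; compare also \cite{CaGh}. The trace identity (\ref{conj}) is familiar from the work of J{\o}rgensen \cite{Jorg} and of Gehring and Martin \cite{GeMa}. The second step is in the spirit of the vanishing theorems for Euler characteristics in \cite{Ross} and \cite{ChGr}. Curves are also counted along a cyclic covering, in a different way, in \cite[\S 6]{Li}.

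\section{Preparation on commutators}

We write $[f,g]=fgf^{-1}g^{-1}$. To two elements $f,g$ of a group we attach their {\bf commutator sequence}
$$(f_0,g_0)=(f,g),\qquad f_{n+1}=[f_n,g_n],\qquad g_{n+1}=[g_n,f_n^{-1}]=f_n^{-1}f_{n+1}f_n .$$
Homomorphisms send commutator sequences to commutator sequences. We need a condition under which the sequence tends to the identity, and another under which it never reaches it.

Give $\C^2$ the maximum norm. For $0<r<1$ let $P_r=\{\|p\|\le r\}\subset\D\times\C$, and for $f\in\Aut(\D\times\C)$ set
$$|f|_r=\sup_{p\in P_r}\max\big(\|f(p)-p\|,\ \|f^{-1}(p)-p\|\big).$$

\begin{lemma}\label{contraction}
If $|f|_r$ and $|g|_r$ are at most $r/28$, then $|f_n|_{r/2}$ and $|g_n|_{r/2}$ tend to $0$.
\end{lemma}

\begin{proof}
We claim that, for $0<7\varepsilon<s<1$,
\begin{equation}\label{half}
|f|_s\le\varepsilon,\quad |g|_s\le\varepsilon\qquad\Longrightarrow\qquad \big|[f,g]\big|_{s-7\varepsilon}\le\varepsilon/2 .
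\end{equation}
Write $f={\rm id}+u$ and $g={\rm id}+v$. By Cauchy's inequality, $u$ and $v$ are $\frac14$-Lipschitz on $P_{s-4\varepsilon}$. Let $p\in P_{s-7\varepsilon}$ and $q=f^{-1}g^{-1}(p)$. The points $q$, $f(q)$, $g(q)$ lie in $P_{s-4\varepsilon}$, and so
$$[f,g](p)-p=fg(q)-gf(q)=\big(u(g(q))-u(q)\big)-\big(v(f(q))-v(q)\big)$$
has norm at most $\varepsilon/4+\varepsilon/4$. The same holds for $[f,g]^{-1}=[g,f]$, which proves (\ref{half}).

Now put $\varepsilon_n=2^{-n}r/28$ and $s_n=r/2+14\varepsilon_n$, so that $s_0=r$ and $s_{n+1}=s_n-7\varepsilon_n$. By (\ref{half}) and induction, $|f_n|_{s_n}$ and $|g_n|_{s_n}$ are at most $\varepsilon_n$.
\end{proof}

\begin{lemma}\label{traces}
There is an open set $W\subset\Aut(\D)\times\Aut(\D)$, with $({\rm id},{\rm id})$ in its closure, such that the commutator sequence of any $(A,B)\in W$ satisfies $A_n\ne{\rm id}$ for all $n$.
\end{lemma}

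\begin{proof}
Identify $\Aut(\D)$ with ${\rm PSL}_2(\R)$. The quantities
$$\beta(A)=(\tr A)^2-4,\qquad \gamma(A,B)=\tr[A,B]-2$$
do not depend on the lifts to ${\rm SL}_2(\R)$. Define
$$W=\{(A,B)\ |\ 0<5\gamma(A,B)<\beta(A)<1/2\}.$$
If $A\neq{\rm id}$ is diagonal and $B$ is the rotation matrix of angle $\theta$, then $\beta>0$ and $\gamma=\beta\sin^2\theta$. Hence $W$ contains pairs arbitrarily close to $({\rm id},{\rm id})$. Since $\beta({\rm id})=0$, it remains to check that $(A,B)\in W$ implies $(A_1,B_1)\in W$.

The number $\gamma(X,Y)$ is unchanged if we exchange $X$ and $Y$, invert one of them, or replace $Y$ by $XY$. Fricke's identity reads $\gamma(X,Y)=x^2+y^2+t^2-xyt-4$, where $x,y,t$ are the traces of $X,Y,XY^{-1}$. For $x=y$ the right side is $(t-2)(t+2-x^2)$, whence
\begin{equation}\label{conj}
\gamma(X,YXY^{-1})=\gamma(X,Y)\big(\gamma(X,Y)-\beta(X)\big).
\end{equation}
Write $\beta,\gamma$ for the values at $(A,B)$, and $\beta_1,\gamma_1$ for those at $(A_1,B_1)$. Then $\beta_1=\gamma(\gamma+4)$, and $\gamma(A_1,A^{-1})=\gamma(A,BAB^{-1})=\gamma(\gamma-\beta)$. As $B_1=A^{-1}A_1A$, a second use of (\ref{conj}) gives
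$$\gamma_1=\gamma(\gamma-\beta)\big(\gamma(\gamma-\beta)-\gamma(\gamma+4)\big)=\gamma^2(\beta-\gamma)(\beta+4).$$
If $0<5\gamma<\beta<1/2$, we obtain $0<5\gamma_1<\frac98\gamma<\beta_1<5\gamma<1/2$.
\end{proof}

\section{Solvability of the covering group}

From now on $S$ and $C$ are as in Theorem \ref{main}; we do not assume $S$ minimal. Write
$$U=S\setminus C=(\D\times\C)\big/\Gamma,$$
with $\Gamma\simeq\pi_1(U)$ acting freely and properly discontinuously. By Liouville's theorem, an automorphism of the cylinder permutes the lines $\{z\}\times\C$, and so it can be written as
$$f(z,w)=(\varphi(z),\,a(z)w+b(z)),\qquad \varphi\in\Aut(\D),\quad a\in\OO^*(\D),\quad b\in\OO(\D).$$
Let $\Gamma_\D\subset\Aut(\D)$ be the image of $\Gamma$ under the homomorphism $f\mapsto\varphi$. We shall also use the homomorphism $L$ which sends $f$ to its linear part $(\varphi(z),a(z)w)$.

\begin{lemma}\label{notdense}
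$\Gamma_\D$ is not dense in $\Aut(\D)$.
\end{lemma}

\begin{proof}
Suppose it is dense. Then we can choose in $\Gamma$ two elements
$$f=(\varphi(z),\,a(z)w+b(z)),\qquad g=(\psi(z),\,c(z)w+d(z))$$
such that $(\varphi,\psi)\in W$, and such that $\varphi^{\pm1},\psi^{\pm1}$ move each point of $\{|z|\le 1/2\}$ by less than $1/56$. By Lemma \ref{traces}, no $f_n$ is the identity. We apply Lemma \ref{contraction} twice, first to control the linear parts and then the translation parts.

Choose holomorphic logarithms of $a$ and $c$ on $\D$, and fix $\delta>0$ so small that the automorphisms
$$F=(\varphi(z),\,w+\delta\log a(z)),\qquad G=(\psi(z),\,w+\delta\log c(z))$$
satisfy $|F|_{1/2},|G|_{1/2}\le1/56$. By Lemma \ref{contraction}, $|F_n|_{1/4}$ and $|G_n|_{1/4}$ tend to $0$. The rule
$$(\tau(z),\,w+h(z))\ \longmapsto\ (\tau(z),\,e^{h(z)/\delta}w)$$
is a homomorphism, defined on the group of automorphisms of the form shown on the left. It sends $F,G$ to $L(f),L(g)$, hence $F_n^{\pm1},G_n^{\pm1}$ to $L(f_n)^{\pm1},L(g_n)^{\pm1}$. Therefore $|L(f_n)|_{1/4}$ and $|L(g_n)|_{1/4}$ tend to $0$ as well. Fix $m$ for which both are less than $1/112$.

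Conjugation by $H(z,w)=(z,\eta w)$ preserves the linear part of an automorphism and multiplies its translation part by $\eta$. So we can fix $\eta>0$ so small that
$$|Hf_mH^{-1}|_{1/4}\le 1/112,\qquad |Hg_mH^{-1}|_{1/4}\le1/112 .$$
By Lemma \ref{contraction} again, $Hf_nH^{-1}(0,0)\to(0,0)$, that is $f_n(0,0)\to(0,0)$. As $\Gamma$ acts freely and with discrete orbits, $f_n$ is the identity for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{notdiscrete}
$\Gamma_\D$ is not discrete in $\Aut(\D)$.
\end{lemma}

\begin{proof}
Suppose it is discrete. We shall construct a nonconstant meromorphic function on $S$, by the classical method of Poincar\'e series. After a change of the coordinate $z$, there is a disc $\Delta=\{|z|<\delta\}$, $0<\delta<1$, whose images by the elements of $\Gamma_\D$ are pairwise disjoint.

Given $z\in\D$, choose $\tau\in\Aut(\D)$ with $\tau(0)=z$. For $\varphi\in\Gamma_\D$, the map $\psi=(\varphi\tau)^{-1}$ satisfies $|\psi'(0)|=1-|\varphi(z)|^2$, so by the mean value inequality $\psi(\Delta)$ has Euclidean area at least $\pi\delta^2(1-|\varphi(z)|^2)^2$. These sets are pairwise disjoint in $\D$. Hence, for every integer $m\ge2$,
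\begin{equation}\label{sum}
(1-|z|^2)^m\sum_{\varphi\in\Gamma_\D}|\varphi'(z)|^m=\sum_{\varphi\in\Gamma_\D}(1-|\varphi(z)|^2)^m\le\delta^{-2}.
\end{equation}
Thus the two series
$$\Theta_j(z)=\sum_{\varphi\in\Gamma_\D}\varphi(z)^j\,\varphi'(z)^m,\qquad j=0,1,$$
converge absolutely, with locally uniformly bounded partial sums, and define holomorphic functions on $\D$. For $|z|\le\delta/2$ and $\varphi\ne{\rm id}$ we have $|\varphi(z)|\ge\delta$, so $|\varphi'(z)|\le(1-\delta^2)/(1-\delta^2/4)<1$. Together with the case $m=2$ of (\ref{sum}), this shows that $\Theta_0\to1$ and $\Theta_1\to z$ uniformly on that disc as $m\to\infty$. Fix $m$ so large that $\Theta_0\not\equiv0$ and $\Theta_1/\Theta_0$ is not constant.

The differentials $\Theta_j(z)\,dz^{m}$ are $\Gamma$-invariant, so they define holomorphic sections $s_j$ of ${\rm Sym}^m\Omega^1_S$ over $U$. Near a point of $C$, take a chart and a holomorphic equation $t$ of $C$ which is $1$-Lipschitz in that chart. If $x\in U$ is close to the point, the open ball of centre $x$ and radius $|t(x)|$ lies in $U$. On this ball $z$ has a holomorphic branch with values in $\D$, and Schwarz's lemma gives
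$$\|dz_x\|\le\frac{1-|z(x)|^2}{|t(x)|}.$$
By (\ref{sum}), $t^ms_j$ is bounded, and so it extends holomorphically across $C$. Hence $\Theta_1/\Theta_0=s_1/s_0$ extends to a nonconstant meromorphic function on $S$, which is impossible.
\end{proof}

\begin{corollary}\label{solvable}
The group $\Gamma$ is solvable.
\end{corollary}

\begin{proof}
By the two lemmas, the Lie algebra ${\mathfrak g}\subset{\mathfrak{sl}}_2(\R)$ of the closure of $\Gamma_\D$ has dimension $1$ or $2$. The adjoint action of $\Gamma_\D$ therefore preserves a line, namely ${\mathfrak g}$ or $[{\mathfrak g},{\mathfrak g}]$. A generator of this line is a holomorphic vector field on ${\mathbb P}^1$, and $\Gamma_\D$ preserves its zero set, which consists of one or two points. So $\Gamma_\D$ has a subgroup of index at most $2$ which is conjugate to a group of affine maps of $\C$, and it is solvable. The kernel of $\Gamma\to\Gamma_\D$ lies in the solvable group $\OO(\D)\rtimes\OO^*(\D)$.
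\end{proof}

\section{Enumeration of the rational curves}

In this section homology has rational coefficients. The Hirsch length of a solvable group $G$ is the sum of the numbers $\dim_\Q (A\otimes\Q)$, where $A$ runs over the factors of the derived series. Stammbach's theorem \cite{Stam} states that {\it the Hirsch length of a solvable group equals its homological dimension over $\Q$}.

\begin{lemma}\label{bounded}
Every connected covering $U'$ of $U$ satisfies $\dim H_*(U')\le16$.
\end{lemma}

\begin{proof}
The group $G=\pi_1(U')$ is solvable by Corollary \ref{solvable}, and $U'$ is a $K(G,1)$ of dimension $4$. So $H_*(U')=H_*(G)$, and $G$ has Hirsch length at most $4$. Refining the derived series, we get a chain
$$1=G_0\lhd G_1\lhd\dots\lhd G_k=G$$
in which at most four factors are infinite cyclic and the others are abelian torsion groups. For a finite dimensional $\Q$-linear representation $V$ of a factor $A$, we have $\dim H_*(A;V)\le2\dim V$ in the first case. In the second case $A$ is locally finite, so $H_*(A;V)=H_0(A;V)$ is a quotient of $V$. By the Hochschild-Serre spectral sequence, $\dim H_*(G_i)$ at most doubles at an infinite cyclic step, and does not increase at the other steps.
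\end{proof}

Since $b_1(S)=1$, for every $n\ge1$ there is a connected cyclic unramified covering $S_n\to S$ of degree $n$. Let $C_n$ be the reduced preimage of $C$. Its complement $U_n$ is a connected covering of $U$.

\begin{lemma}\label{genus}
At most three irreducible components of $C_n$ are not rational.
\end{lemma}

\begin{proof}
A meromorphic function on $S_n$ is algebraic over the field of meromorphic functions of $S$, hence constant. So every line bundle on $S_n$ has $h^0\le1$. From $\chi(\OO_{S_n})=n\chi(\OO_S)=0$ we get $h^1(\OO_{S_n})=1+h^0(K_{S_n})\le2$. The sequence $0\to\OO_{S_n}(-C_n)\to\OO_{S_n}\to\OO_{C_n}\to0$ and Serre duality then give
$$h^1(\OO_{C_n})\le h^1(\OO_{S_n})+h^0(K_{S_n}\otimes\OO(C_n))\le3 .$$
The sum of the geometric genera of the components of $C_n$ is at most $h^1(\OO_{C_n})$.
\end{proof}

\begin{lemma}\label{count}
The number $\ell$ of rational curves in $C$ is at least $b_2(S)$.
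\end{lemma}

\begin{proof}
The topological Euler characteristic of $S$ is $b_2(S)$, and $b_1(S_n)\ge1$. Hence
$$n\,b_2(S)=2-2b_1(S_n)+b_2(S_n)\le b_2(S_n).$$
Consider the exact sequence
$$H_2(U_n)\longrightarrow H_2(S_n)\longrightarrow H_2(S_n,U_n)\simeq H^2(C_n),$$
where the isomorphism is Lefschetz duality. The dimension of $H^2(C_n)$ is the number of irreducible components of $C_n$. A rational component of $C_n$ lies over a rational component of $C$, so there are at most $n\ell$ rational ones. By Lemmas \ref{bounded} and \ref{genus},
$$n\,b_2(S)\le b_2(S_n)\le16+n\ell+3 .$$
Dividing by $n$ and letting $n\to\infty$, we get $b_2(S)\le\ell$.
\end{proof}

\section{The minimal model}

We now complete the proof of Theorem \ref{main}. Let $\sigma:S\to S_0$ be the map to the minimal model, a composition of $k\ge0$ blow-ups, and let $\ell_0\le b_2(S_0)$ be the number of rational curves in $S_0$. The rational curves of $S$ are their strict transforms and the $k$ curves contracted by $\sigma$. By Lemma \ref{count},
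$$b_2(S_0)+k=b_2(S)\le\ell\le\ell_0+k\le b_2(S_0)+k ,$$
so equality holds throughout. From $\ell_0=b_2(S_0)$ and \cite{DOT2}, $S_0$ is a Kato surface. From $\ell=\ell_0+k$, the curve $C$ contains every curve contracted by $\sigma$. Thus $\sigma(C)$ contains all the points over which blow-ups take place, and $\sigma$ identifies $U$ with $S_0\setminus\sigma(C)$.

The analytic set $\sigma(C)$ has no isolated point. Indeed, let $p$ be one, and let $B$ be a small ball around it. As $B\setminus\{p\}$ is simply connected, its inclusion in $U$ lifts to $\D\times\C$. By Hartogs' theorem and the maximum principle, the lift extends to a holomorphic map $B\to\D\times\C$. Projecting back, we get a continuous map $B\to U$ which is the identity outside $p$. It follows that $p\in U$, a contradiction. So $\sigma(C)$ is a union of compact curves.

If $S_0$ were an Enoki surface, $U$ would therefore contain an open set covered by $\C^2$. The covering map would lift to a local biholomorphism $\C^2\to\D\times\C$, against Liouville's theorem. Hence $S_0$ is an Inoue-Hirzebruch surface or a Kato surface of intermediate type. All its compact curves, and in particular the components of $\sigma(C)$, are then rational. This locates the blow-ups as claimed, and Theorem \ref{main} is proved.

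\end{document}
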